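\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}[section]
\newtheorem{te}[cor]{Theorem}
\newtheorem{p}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[cor]{Definition}
\theoremstyle{remark}
\newtheorem{ob}[cor]{Observation}

\newcommand{\nz}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ar}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{An exact Birkhoff - von Neumann theorem for Bernoulli extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the type $II_1$ setting, the Birkhoff - von Neumann theorem is known to hold approximately and to fail exactly. We show that spectral gap, together with independent random labels, restores the exact statement. If a doubly stochastic element has spectral gap then, on the Bernoulli extension, each of its large enough multiples is a finite sum of automorphisms. Nothing is assumed about its cycles or about the size of the gap. In particular, the random walk on any non-amenable unimodular transitive graph is the average of finitely many factor of iid permutations.
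\end{abstract}
\maketitle

By the Birkhoff - von Neumann theorem, every doubly stochastic matrix is a convex combination of finitely many permutation matrices. P\u aunescu and R\u adulescu \cite{Pa-Ra} studied this statement for matrices indexed by a measure preserving equivalence relation, where the permutations are the elements of the full group. They proved it up to an error of arbitrarily small measure, showed that the error cannot be removed in general, and applied the approximate result to Hecke operators.

The problem amounts to splitting a regular bipartite measured graph into measurable perfect matchings. Such a graph may have no measurable perfect matching at all. This is due to Laczkovich \cite{La} in degree $2$, and to Kun \cite{Ku} in every degree. With one extra colour the edges can be split into matchings, which are then not perfect \cite{CLP}. Approximate and invariant random decompositions are constructed in \cite{To} and \cite{Gr}, and perfect matchings in hyperfinite graphs are studied in \cite{BKS}.

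The examples of interest, such as Hecke operators and Bernoulli shifts of non-amenable groups, have spectral gap. Under this hypothesis Lyons and Nazarov \cite{Ly-Na} found one perfect matching. Removing matchings one after another does not finish the decomposition. At best it stops at a union of bi-infinite lines, which has no gap, and this happens however many copies of the graph one starts with. Lyons \cite{Ly} and Bencs, Hru\v skov\'a and T\'oth \cite{BHT1,BHT2} asked whether a complete decomposition can be obtained as a factor of independent random labels.

In this paper we prove that, with such labels, the convex form of the Birkhoff - von Neumann theorem always holds under spectral gap. The result has two limitations. We decompose large multiples of the graph and not the graph itself, so the questions just quoted are answered only up to multiplicity. We also do not know whether the labels can be dispensed with.

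\section{Introduction}

\subsection{Preliminaries}

Throughout, $E$ is a countable measure preserving equivalence relation on a non-atomic standard probability space $(X,\mu)$, and $[E]$ is its full group. All objects are measurable, all graphs have bounded degree, and null sets are ignored.

The \emph{Bernoulli extension} of $E$, see \cite{BHI}, is defined on
\[\wt X=\{(x,\omega):x\in X,\ \omega\in[0,1]^{[x]_E}\},\]
where, given $x$, the \emph{labels} $\omega(y)$ are independent and uniform. Its relation $\wt E$ moves $x$ in its class and keeps $\omega$. Objects on $X$ lift to $\wt X$, and keep their names. One label can be split into countably many independent ones. So repeating the extension finitely or countably many times gives $\wt X$ again. We call each repetition \emph{adding labels}.

A graph is \emph{strongly ergodic} if every sequence of asymptotically invariant sets for its connectedness relation is asymptotically null or conull. For an ergodic relation this property can be tested on any set of positive measure, and it excludes hyperfiniteness. We use four more standard facts.

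\begin{enumerate}
\item[(F1)] In a measurable family of paths with bounded overlap, almost no path is infinite in exactly one direction. A measurable subset of the bi-infinite paths meets each of them in a set that is empty or unbounded in both directions. Both statements follow by mass transport.
\item[(F2)] Take $r\in\nz$ and finitely many families of finite sets, each family of positive measure. They have subfamilies of positive, arbitrarily small measure, such that the retained sets have bounded size and any two are at distance more than $r$. We call this \emph{thinning}.
\item[(F3)] Suppose that countably many independent choices are made in each class, each among finitely many outcomes of positive probability. Then a null event cannot be reached from an event of positive probability by changing finitely many choices.
\item[(F4)] The components of a hyperfinite graph have at most two ends (\cite{Ad}; see also \cite[Section 8]{Al-Ly}). A graph that is not hyperfinite has a subgraph, on a vertex set of positive measure, that is \emph{uniformly non-amenable} (\cite{Ka,El}). This means that, for some $\kappa>0$, each finite set $F$ has at least $\kappa|F|$ boundary edges.
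\end{enumerate}

\subsection{Basic definitions}

We follow the terminology of \cite{Pa-Ra}, and identify a doubly stochastic element with its associated matrix.

\begin{de}
A \emph{doubly stochastic element} (DSE) \emph{of multiplicity $n$} is a function $\Phi:E\to\nz$ whose row and column sums are all equal to $n$. Those of multiplicity $1$ are the elements of $[E]$. A DSE is \emph{decomposable} if it is a sum of elements of $[E]$.
\end{de}

\begin{de}
Let $T_\Phi f(x)=\frac1n\sum_y\Phi(x,y)f(y)$, and let $\lambda(\Phi)$ be the norm of $T_\Phi$ on the functions of integral zero in $L^2(X)$. We say that $\Phi$ has \emph{spectral gap} if $\lambda(\Phi)<1$.
\end{de}

\begin{te}\label{main}
For every $n$ and $\lambda<1$ there is $k_0$ with the following property. If $\Phi$ is a DSE of multiplicity $n$ with $\lambda(\Phi)\leqslant\lambda$, and $k\geqslant k_0$, then $k\Phi$ is decomposable on the Bernoulli extension:
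\[k\Phi=\theta_1+\ldots+\theta_{kn},\qquad\theta_i\in[\wt E].\]
\end{te}

\subsection{Flows and circulations}

A \emph{digraph} $\ar$ on $V\subset X$ is a set of arcs joining distinct equivalent points, with multiple arcs allowed. Arcs are measured by the counting measure, and $\ar[W]$ is the digraph induced on $W$. Distances and components refer to the underlying undirected graph.

For a function $f$ on the arcs, $\out f(x)$ and $\inn f(x)$ are its sums over the arcs leaving and entering $x$, and $\dv f=\out f-\inn f$. We write $f(S,T)$ for the integral of $f$ over the arcs from $S$ to $T$, and $\|\cdot\|$ for the $L^1$ norm. Thus $\int_S\dv f=f(S,S^c)-f(S^c,S)$.

\begin{de}
A \emph{flow} is a bounded function $f:\ar\to\nz$. Its \emph{degree} is the supremum of $\out f$ and $\inn f$, and $V(f)$ is the set of vertices that it touches. A \emph{circulation} is a flow with $\dv f=0$. A \emph{partial permutation} is a circulation of degree at most $1$.
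\end{de}

Digraphs are identified with their characteristic functions, and are \emph{Eulerian} if these are circulations. In an ergodic Eulerian digraph a set with no outgoing arcs is invariant. So almost every vertex has directed paths to and from any given set of positive measure.

By pairing incoming and outgoing units at each vertex, a flow splits into directed \emph{trails}. By (F1), each unit of positive divergence starts a finite trail, which ends at a unit of negative divergence.

\begin{de}
A digraph $\ar$ on $V$ is an \emph{$h$-expander}, where $0<h\leqslant1$, if both $\ar(S,V\sm S)$ and $\ar(V\sm S,S)$ are at least $h\mu(S)$ whenever $\mu(S)\leqslant\mu(V)/2$.
\end{de}

\subsection{Plan of the proof}

The main step is to write a multiple of an Eulerian expander as a finite sum of partial permutations. A circulation can be halved by colouring certain lines alternately, and the obstacle is that these lines are infinite. In Section \ref{s:two} we cut them, by adding a random flow that leads them to a small expander. The resulting pieces are closed up inside that expander. Its unused arcs form new circulations, which are treated in the same way with smaller expanders, and so on. Distant stages are disjoint, so finitely many partial permutations suffice. This is a form of iterative absorption, a method from finite combinatorics, see \cite{Ku-Os}.

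The added flows have to be taken from somewhere, and they must be independent of the circulation that they cut. We therefore run two independent copies of the construction, each supplying the flows needed by the other.

\section{Flows in expanders}

The first lemma is the augmenting path argument of \cite{Ly-Na} and \cite{El-Li}, written for flows.

\begin{lemma}\label{flow}
Let $u$ be a flow in a digraph on $V$, let $b:V\to\zz$ be bounded with $\int b=0$, and let $0<h\leqslant1$. Assume that, whenever $\mu(S)\leqslant\mu(V)/2$,
\begin{equation}\label{cut}
u(S,S^c)-\int_Sb\geqslant h\mu(S),\qquad u(S^c,S)+\int_Sb\geqslant h\mu(S).
\end{equation}
Then there is a flow $f\leqslant u$ with $\dv f=b$ and $\|f\|\leqslant C\sqrt{\|b\|/h}$. Here $C$ depends only on the degree of $u$ and on $\sup|b|$.
\end{lemma}
\begin{proof}
Start with $f=0$. Call $x$ a \emph{source} if $\dv f(x)<b(x)$, and a \emph{sink} if $\dv f(x)>b(x)$. Put $\beta=\int(b-\dv f)_+=\int(b-\dv f)_-$. A \emph{residual path} uses arcs with $f<u$ forwards and arcs with $f>0$ backwards. We augment $f$ by one unit along residual paths from sources to sinks.

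Fix $\ell\geqslant2$. Split the paths of length at most $2\ell$ into finitely many families of disjoint paths. Run through these families cyclically, augmenting whenever possible. A vertex starts at most $\sup|b|$ augmentations, so $f$ stabilises on each arc. In the limit no residual path of length at most $2\ell$ leads from a source to a sink.

Let $S_j$ be the set reached from the sources in at most $j$ residual steps. Then $S_\ell$ is disjoint from the analogous set for the sinks, and by symmetry we assume $\mu(S_\ell)\leqslant\mu(V)/2$. For $j\leqslant\ell$ the residual capacity leaving $S_j$ is
\[u(S_j,S_j^c)-\int_{S_j}\dv f=u(S_j,S_j^c)-\int_{S_j}b+\beta\geqslant h\mu(S_j)+\beta=:a_j.\]
Hence $\mu(S_{j+1}\sm S_j)\geqslant a_j/C_1$, where $C_1=2\deg u$, and $a_{j+1}\geqslant(1+h/C_1)a_j$. Since $a_0\geqslant\beta$ and $a_\ell\leqslant h+\beta$, we get
\[\beta\leqslant\frac{h}{(1+h/C_1)^\ell-1}\leqslant\frac{4C_1^2}{h\ell^2}.\]
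Do this for $\ell=2,4,8,\ldots$ in turn. The total change in $f$ has norm at most
\[4\|b\|+\sum_{\ell=2,4,8,\ldots}4\ell\min\Big(\|b\|,\frac{4C_1^2}{h\ell^2}\Big)\leqslant C\sqrt{\|b\|/h}.\]
So the flows converge, and the limit has $\beta=0$.
\end{proof}

\begin{ob}\label{completion}
In an $h$-expander, (\ref{cut}) holds for any constant $u\geqslant1+\sup|b|/h$. In particular each flow $g$ is dominated by a circulation, which we call a \emph{completion} of $g$. It is bounded in terms of $\deg g$ and $h$. For bounded $\deg g$, its norm tends to $0$ with $\|g\|$.
\end{ob}

The next lemma is the usual spectral estimate for Bernoulli shifts, compare \cite{Ly-Na,BHI}.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Let $\ar$ be uniformly non-amenable on $V$. There is $C$, depending only on $\kappa$ and the degree, such that each square integrable function $f$ on the lift of $V$ satisfies
\[\|f-\mathbb E(f|X)\|_2^2\leqslant C\int_\ar|f(x)-f(y)|^2.\]
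\item An $h$-expander lifts to an $h'$-expander, where $h'$ depends only on $h$ and the degree.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write the orthogonal (Hoeffding) decomposition $f(x,\cdot)=\sum_Ff_F(x)$. Here $F$ runs over the finite subsets of $[x]_E$, and $f_F(x)$ depends only on the labels in $F$ and has mean zero in each of them. Put $g_F(x)=\|f_F(x)\|_2$ for $F\neq\emptyset$. Then
\[\|f(x,\cdot)-f(y,\cdot)\|_2^2\geqslant\sum_F|g_F(x)-g_F(y)|^2.\]
By mass transport, any $\psi\geqslant0$ satisfies
\[\int\sum_F\psi(x,F)\,d\mu(x)=\int\sum_{F\ni z}\frac1{|F|}\sum_x\psi(x,F)\,d\mu(z).\]
So each $g_F$ is square summable on its class. Apply Cheeger's inequality to each $g_F$, and sum using the same identity.

(2) An $h$-expander is uniformly non-amenable with $\kappa=h$, as otherwise thinning gives a small set with too small a boundary. Cheeger's inequality on $V$ bounds the variance of $\mathbb E(f|X)$ by a multiple of $\int_\ar|f(x)-f(y)|^2$. By (1) the same holds for the variance of $f$. Taking $f=\chi_S$ bounds the undirected boundary of $S$ from below. Finally, a completion of $\ar$ is a bounded circulation that is at least $1$ on every arc. So the two directed boundaries of $S$ are comparable.
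\end{proof}

\begin{lemma}\label{division}
Let $t$ be an integer valued function on the arcs of an expander, with $\dv t=0$ and $|t|\leqslant m$. Then $t=t_1+\ldots+t_m$, where each $t_j$ is integer valued, $\dv t_j=0$ and $|t_j|\leqslant5$.
\end{lemma}
\begin{proof}
For $0<j<m$ put $a=\lfloor jt/m\rfloor-1$ and $f^*=jt/m-a$, so that $1\leqslant f^*<2$. Take $u=3$ and $b=-\dv a=\dv f^*$. Then
\[u(S,S^c)-\int_Sb=(3-f^*)(S,S^c)+f^*(S^c,S)\geqslant h\mu(S),\]
and the other half of (\ref{cut}) is similar. With $f$ from Lemma \ref{flow}, the function $x_j=a+f$ has divergence zero and $|x_j-jt/m|\leqslant2$. Put $x_0=0$, $x_m=t$ and $t_j=x_j-x_{j-1}$.
\end{proof}

\begin{lemma}\label{closing}
For every $h$ and $\Delta$ there is $r$ with the following property. In an $h$-expander of degree at most $\Delta$, let $A,B$ be disjoint sets of equal measure, such that distinct points of $A\cup B$ are at distance more than $r$. Then some flow of degree at most $1$ has divergence $\chi_A-\chi_B$.
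\end{lemma}
\begin{proof}
Replace each vertex $v$ by an arc $v^-\to v^+$, so that the old arcs enter $v^-$ and leave $v^+$. The new digraph is an $h_1$-expander, with $h_1=h_1(h,\Delta)$. Indeed, the undirected boundary of a set $S$ controls both the symmetric difference of $\{v:v^-\in S\}$ and $\{v:v^+\in S\}$ and the old boundary of the smaller of these sets. Its two directed boundaries are comparable, because a completion of the old digraph extends to a bounded positive circulation on the new one.

Run the proof of Lemma \ref{flow} with $u=1$ and $b=\chi_{A^-}-\chi_{B^+}$. A point of $A^-\cap S_j$ that is no longer a source is joined inside $S_j$ to another point of $A^-$. So $S_j$ contains at least $r/2$ points within distance $r/2$ of it, and these sets are disjoint for different points. It follows that $\int_{S_j}\dv f\leqslant2\mu(S_j)/r$.

For $r\geqslant4/h_1$ the residual capacity leaving $S_j$ is therefore at least $h_1\mu(S_j)/2$. The same holds for the sinks. So $\beta$ decays exponentially in $\ell$, and the flows converge as before. The arcs $v^-\to v^+$ force the degree to be at most $1$.
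\end{proof}

\section{Small strongly ergodic circulations}

\begin{de}
A \emph{zone} is a strongly ergodic Eulerian digraph. A \emph{core} of a zone $\Omega$ is a set $W$ of positive measure such that $\Omega[W]$ is an expander on $W$.
\end{de}

We start with a version of expander pruning, a standard tool for finite graphs, see \cite{Sa-Wa}.

\begin{lemma}\label{pruning}
Let $\Omega$ be a zone and $\ve>0$. There is $\delta>0$ such that, for every $U$ with $\mu(U)<\delta$:
\begin{enumerate}
\item there are a core $W$ disjoint from $U$, and an Eulerian digraph $y\subset\Omega$ with $\|y\|<\ve$ that contains all arcs outside $\Omega[W]$;
\item there is a zone $\Omega'\subset\Omega$ with $V(\Omega')\cap U=\emptyset$ and $\|\Omega-\Omega'\|<\ve$.
\end{enumerate}
If $\Omega$ is an $h$-expander on $X$, then in (1) we can take $\Omega[W]$ to be an $h/8$-expander.
\end{lemma}
\begin{proof}
Normalise $\mu(V(\Omega))=1$, let $\Delta$ be the degree, and let $\eta<1/4$ be small. By strong ergodicity there is $\vp\in(0,1)$ such that $\Omega(S,S^c)>2\vp\mu(S)$ whenever $\eta\leqslant\mu(S)\leqslant3/4$. For an $h$-expander take $\vp=h/8$. Let $\delta=\vp\eta/\Delta$.

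Start with $P=U$, and write $W=V(\Omega)\sm P$. Suppose that a set $S\subset W$ with $0<\mu(S)\leqslant\mu(W)/2$ has one of its directed boundaries in $\Omega[W]$ smaller than $\vp\mu(S)$. Then move $S$ to $P$. Continue transfinitely; the process stops at a countable ordinal. Since $\Omega(P,W)=\Omega(W,P)$ at all times, each step raises this quantity by at most $\vp\mu(S)$. Hence
\[\Omega(P,W)\leqslant\vp\eta+\vp\mu(P).\]
At the first stage with $\mu(P)\geqslant\eta$ we would have $\mu(P)\leqslant3/4$, contradicting the choice of $\vp$. So in the end $\mu(P)<\eta$, and $\Omega[W]$ is a $\vp$-expander.

Apply Lemma \ref{flow} on $W$ with $u=\Omega[W]$ and $b=\dv u$. The left sides of (\ref{cut}) are $u(S^c,S)$ and $u(S,S^c)$, and $\|b\|\leqslant4\vp\eta$. We get $f\leqslant u$ with $\dv f=\dv u$ and $\|f\|\leqslant2C\sqrt\eta$, where $C$ depends only on $\Delta$. Then $y=\Omega-u+f$ proves (1).

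For (2), apply (1) to $U$, making $y$ so small that (1) can be applied again to $V(y)$. This gives a core $W'$ disjoint from $V(y)$. Let $\Omega'$ be the union of the components of $\Omega-y$ that meet $W'$. It contains $\Omega[W']$, so it is a zone close to $\Omega$.
\end{proof}

In particular every zone has a core. By Lemma \ref{lift}, zones and cores remain so after adding labels. From now on, constants such as $\delta$ and $r$ are chosen to be valid on the Bernoulli extension too, so adding labels does not affect them.

\begin{p}\label{zones}
Let $\Omega$ be a zone and $\ve>0$. After adding labels, there are vertex disjoint zones $Z,\Omega'\subset\Omega$ with $\|\Omega-\Omega'\|<\ve$.
\end{p}
\begin{proof}
It suffices to find a subgraph of arbitrarily small measure whose connectedness relation is strongly ergodic on some set $\Pi$ of positive measure. Indeed, by Lemma \ref{pruning}(1) it lies in a small Eulerian digraph $y$. The components of $y$ that meet $\Pi$ form $Z$, and Lemma \ref{pruning}(2) gives $\Omega'$.

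Let $\eta$ be small. In a core of $\Omega$, choose disjoint sets $\Pi_j$ of measure $\eta4^{-j}$. By Observation \ref{completion}, there are flows of divergence $\chi_{\Pi_j}-4\chi_{\Pi_{j+1}}$ and norm $O(2^{-j}\sqrt\eta)$. The union $N_0$ of their supports is small. It has infinite components, since each point of $\Pi_j$ is joined to a point of $\Pi_{j+1}$.

Give each finite undirected path of $\Omega$ a positive probability, so that the sum over the paths through any vertex is at most $\eta$. Select paths independently with these probabilities, and add them to $N_0$. We claim that the resulting graph $N_1$ is not hyperfinite, and argue as in \cite{Bu-Ke}. Suppose that, with positive probability, a component of $\Omega$ contains three infinite components of $N_1$. By (F3) we can join them, so components with at least three ends occur. Otherwise, again by (F3), with positive probability there is exactly one infinite component. There $N_1$ generates a restriction of the relation of $\Omega$. The claim follows in both cases.

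By (F4), $N_1$ has a uniformly non-amenable subgraph on some set $\Pi$. Add random paths once more, with new labels, to get $N_2$. Let $(A_i)$ be asymptotically invariant for the relation of $N_2$ restricted to $\Pi$, and let $f_i$ be the average of $\chi_{A_i}$ over the new labels. By Lemma \ref{lift}(1), $\|\chi_{A_i}-f_i\|_2\to0$. (For this use of non-amenability, compare \cite{Ch-Io}.)

Let $\psi$ be an automorphism of $\Pi$ that preserves the components of $\Omega$ and does not depend on the new labels. For each $x$, a path from $x$ to $\psi(x)$ is selected with some probability $\pi(x)>0$. Hence $\int\pi\,|f_i-f_i\circ\psi|\to0$, and so $f_i-f_i\circ\psi\to0$ in measure. As $\Omega$ is strongly ergodic, the $f_i$ are asymptotically constant. Therefore the $A_i$ are asymptotically null or conull in $\Pi$.
\end{proof}

\section{Cutting the lines of multiplicity 2}\label{s:two}

\subsection{A finite change that cuts a line}

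Let $\bb$ be an ergodic bipartite graph with measurable left and right sides. Assume that its edges carry positive weights, with the same sum at every node. We attach \emph{half-edges} to a set of left nodes and to a set of right nodes, both of positive measure.

A \emph{$2$-factor} is an $\nz$-valued function on the edges and half-edges, with sum $2$ at every node. Its components are cycles (including doubled edges), finite paths between two half-edges, bi-infinite \emph{lines}, and \emph{rays} starting with a half-edge. By (F1), a measurable $2$-factor has no rays.

\begin{lemma}\label{surgery}
Let $L$ be a measurable $2$-factor whose lines have positive measure. Then, in almost every component of $\bb$, changing $L$ in finitely many places gives a $2$-factor with a ray.
\end{lemma}
\begin{proof}
Colour each component of $L$ alternately, choosing between the two colourings by independent fair coins. On the resulting measure preserving extension we have $L=c+c'$, where $c$ and $c'$ are perfect matchings that may use half-edges.

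An \emph{escape path} from a left node $x_0$ is a path $x_0,y_1,x_1,y_2,\ldots$ in which $x_{i-1}y_i$ is any edge of $\bb$ and $y_ix_i$ belongs to $c$. It ends either with any half-edge at a left node, or with a half-edge of $c$ at a right node. \emph{Switching} it means adding to $L$ the steps that leave left nodes, and subtracting those that leave right nodes. This raises the degree of $x_0$ by one, and keeps all other degrees.

Almost every left node has an escape path. Indeed, let $S$ be the set of those that have none. Each neighbour of $S$ is matched by $c$ into $S$, so the set of neighbours has measure at most $\mu(S)$. Counting weights, $S$ and its neighbours form a union of components. These contain no left half-edge, so $S$ is null. Escape paths from right nodes are defined symmetrically, and exist for the same reason.

Take an escape path from a left node on a line. Let $x$ be its last left node that lies on a line, let $\ell$ be that line, and let $\pi$ be the rest of the path from $x$ on. The other nodes of $\pi$ lie in finite components of $L$. Let $F$ be the union of these finitely many components.

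In the same way, by taking a last visit to $\ell$, some right node of $\ell$ has an escape path that meets $\ell$ only at its start. Let $T$ be the length of this path. By (F1), the right nodes of $\ell$ with such a path of length at most $T$ are unbounded in both directions. So we can choose one of them, $y$, whose path $\pi'$ avoids $F$, and such that the segment of $\ell$ from $x$ to $y$ starts with an edge of $c$. It then also ends with an edge of $c$.

On this segment delete the edges of $c$ and double those of $c'$. This lowers the degrees of $x$ and $y$ by one, and keeps all other degrees. Now switch $\pi$ and $\pi'$. The result is a $2$-factor. The component of $x$ consists of the untouched half of $\ell$ and of a part of the finite set $F$, so it is a ray.
\end{proof}

\subsection{A random flow that cuts all lines}

Let $Y$ be a strongly ergodic circulation. A \emph{boundary} $H$ for $Y$ consists of incoming and outgoing half-arcs attached to $V(Y)$, at most one at each vertex, with both kinds of positive measure. An \emph{open flow} is a flow on $H$ and on the support of $Y$, with $\inn=\out$ at every vertex. Half-arcs are counted in these sums and in the degree.

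An open flow of degree at most $e$ with finite components is a sum of $e$ open flows of degree at most $1$. To see this, separate the incoming and the outgoing side of each vertex $v$, join them by $e-\out(v)$ edges, and apply K\H onig's edge colouring theorem to each component.

\begin{p}\label{cutting}
Let $d$ be a power of $2$ and $J=d+d(d+2)\log_2d$. Let $Y$ be a strongly ergodic circulation of degree at most $d$, with boundaries $H_1,\ldots,H_m$. Using new labels, one can construct open flows $g_i$ on $Y\cup H_i$ such that:
\begin{enumerate}
\item $g_1+\ldots+g_m$ has degree at most $J$;
\item each $g_i$ is a sum of $J$ open flows of degree at most $1$;
\item so is $R_i+g_i$, for any circulation $R_i$ of degree at most $d$ on the support of $Y$ that does not depend on the new labels.
\end{enumerate}
\end{p}

The flows $g_i$ are constructed without knowing $R_i$, and $R_i$ may depend on any other labels. Note also that $J$ does not depend on $m$.

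\begin{proof}
\emph{Finite trails.} Choose a family of positive measure of disjoint directed paths in $Y$, from incoming to outgoing half-arcs of $H_i$. Adding them to $Y$ gives an open flow $Y_i^+$ of degree at most $d+1$. Discard the half-arcs that it does not use. Split $Y_i^+$ into trails, by pairing incoming and outgoing units uniformly and independently at each vertex.

Almost surely all these trails are finite. Otherwise an infinite trail would be linked, through finitely many closed trails, to a finite trail with ends in $H_i$. Changing the pairing where consecutive trails of this chain meet would produce a trail infinite in one direction. This contradicts (F1) and (F3).

\emph{Halving.} We perform $\log_2d$ rounds, indexed by $a=d/2,d/4,\ldots,1$. At the start of round $a$ we have, for each $i$, open flows $R_{i,w}$ of degree at most $2a$, where $w=1,\ldots,d/(2a)$. Initially $R_{i,1}=R_i$.

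Let $\bb_i$ have $a$ left nodes and $a$ right nodes over each $v\in V(Y)$. Over an arc $e$ of $Y$, join all left nodes over its tail to all right nodes over its head, with weight $Y(e)$. Over a vertex $v$, join all its left nodes to all its right nodes, with weight $d+1-\out Y(v)$. Over an outgoing half-arc put a half-edge at each left node, and over an incoming one at each right node. Then $\bb_i$ is as in the previous subsection.

The flow $R_{i,w}$ lifts to a $2$-factor $L_{i,w}$ of $\bb_i$, with $2a-\out R_{i,w}(v)$ edges over each vertex $v$. Conversely, a $2$-factor with finite components is a sum of two perfect matchings. These project to two open flows of degree at most $a$.

\emph{Patches.} A \emph{patch} of type $(i,w)$ consists of two things. The first is a finite non-empty set of trails of $Y_i^+$, all in one component. The second is an integer valued function $\gamma$ with sum zero at every node, supported on the edges and half-edges of $\bb_i$ lying over the arcs, half-arcs and vertices of these trails. Two patches \emph{meet} if their trails have a common vertex.

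Countably many patches pass through each vertex. Select the patches independently, with probabilities in $(0,1)$ that are summable at each vertex. Each round uses its own labels for this. A selected patch is \emph{isolated} if it meets no other selected patch, of any type. Let $g_i^a$ be $d$ times the sum of the trails of all isolated patches of the types $(i,w)$, and let $g_i=\sum_ag_i^a$. Isolated patches are disjoint, so $\sum_ig_i^a$ has degree at most $d(d+1)$ and finite components. This proves (1) and (2).

Call an isolated patch of type $(i,w)$ \emph{applicable} if $L_{i,w}+\gamma\geqslant0$. Adding to $L_{i,w}$ the functions $\gamma$ of all these patches gives a $2$-factor $L'$. We claim that its components are finite.

Suppose not. By Lemma \ref{surgery}, with positive probability there is a finitely supported $\gamma_0$ such that $L'+\gamma_0$ is a $2$-factor with a ray. Take finitely many trails that carry $\gamma_0$, and the applicable patches of type $(i,w)$ that meet them. Form a patch $p^*$ from all these trails, with the sum of $\gamma_0$ and the functions of these patches.

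Now unselect the finitely many selected patches that meet $p^*$. Then unselect the finitely many patches that became isolated through this, which affects no other patch. Finally select $p^*$. It is isolated and applicable, and the $2$-factor obtained from the new selection is $L'+\gamma_0$. Here we used that $L_{i,w}$ does not depend on the selection in this round. So rays occur with positive probability by (F3), a contradiction.

Let $R'_{i,w}$ be the projection of $L'$. By the claim it is a sum of two open flows of degree at most $a$, and these go to the next round. What remains is
\[g_i^a+\sum_w(R_{i,w}-R'_{i,w}).\]
This function vanishes outside the isolated patches. On each of them only one $w$ contributes, and $R'_{i,w}\leqslant d\leqslant g_i^a$. So it is an open flow of degree at most $d(d+2)$ with finite components, and it splits into $d(d+2)$ open flows of degree at most $1$. After the last round we are left with $d$ further flows of degree at most $1$. This proves (3).
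\end{proof}

\section{Main result}

We first prove the following statement about circulations.

\begin{p}\label{circ}
For every $\Delta$ and $h$ there are $N$ and $q$ with the following property. If $D$ is an Eulerian $h$-expander on $X$ of degree at most $\Delta$ then, on the Bernoulli extension, each of $N\cdot D$ and $(N+1)\cdot D$ is a sum of $q$ partial permutations.
\end{p}

Fix such a $D$. By Lemma \ref{lift} we may assume that $h$ is also valid after adding labels. All digraphs, paths and flows below lie in $D$.

\subsection{Zones and bridges}

Let $Y$ be a strongly ergodic circulation, and let $W$ be a core of a zone $Z$, with $W\cap V(Y)=\emptyset$.

\begin{de}
A \emph{bridge} is a directed path from $V(Y)$ to $W$, or from $W$ to $V(Y)$, that meets these two sets only at its ends. A \emph{system of bridges} is a family of disjoint bridges of bounded length, with both directions of positive measure. We require their ends in $W$ to be more than $r$ apart, where $r$ is given by Lemma \ref{closing} for $Z[W]$.
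\end{de}

A system of bridges exists by thinning, and it provides a boundary for $Y$. An open flow $c$ of degree at most $1$ extends along the bridges. It then touches $W$ only at points where it starts or stops, and these two sets have equal measure. By Lemma \ref{closing}, there is a flow $P$ in $Z[W]$ of degree at most $1$ with $\dv P=-\dv c$. Then $c+P$ is a partial permutation. We say that $P$ \emph{closes} $c$.

\begin{de}
A \emph{configuration} consists of finitely many vertex disjoint zones, a set $U$ containing their vertices, and a further zone $\Omega$ disjoint from $U$. Each of the former zones must have directed paths to $V(\Omega)$ and from $V(\Omega)$ that meet $U$ only at their end in this zone. Both families of such \emph{access paths} must have positive measure.
\end{de}

We start from $U=\emptyset$ and $\Omega=D$.

\begin{lemma}\label{add}
After adding labels, a configuration can be enlarged by an arbitrarily small zone $Z\subset\Omega$, with $U$ increasing and $\Omega$ decreasing. Given one of the old zones $Z_0$, we can also include in the new $U$ a system of bridges between $Z_0$ and a core of $Z$. These bridges meet the old $U$ only at their ends in $Z_0$.
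\end{lemma}
\begin{proof}
We may assume that the access paths have bounded length. Take $Z,\Omega'$ from Proposition \ref{zones}, with $\|\Omega-\Omega'\|$ so small that each family of access paths keeps positive measure when those meeting $V(\Omega)\sm V(\Omega')$ are discarded. For $Z$ take directed paths in $\Omega$ from $V(Z)$ to $V(\Omega')$, starting at their last visit to $V(Z)$. The other direction is symmetric.

To get bridges, continue the access paths of $Z_0$ inside $\Omega$ to a core of $Z$, erase loops, and stop at the first visit to the core. Again the other direction is symmetric. Thin these paths to a system of bridges of very small measure. By Lemma \ref{pruning}(2), $\Omega'$ contains a slightly smaller zone that avoids them. Discard the access paths that meet the bridges or the removed vertices. If the system is small enough, all families keep positive measure.
\end{proof}

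A circulation that passes through every vertex leaves no room for a core. So at the first stage we split it in two.

\begin{lemma}\label{split}
There are $K$ and $d_0$, depending only on $\Delta$ and $h$, such that for every $m$ the following holds after adding labels. There are strongly ergodic circulations $Y_1,Y_2$ of degree at most $d_0$, and a configuration with zones $Z_{a,j}$, where $a=1,2$ and $j=1,\ldots,m$, such that:
\begin{enumerate}
\item $Z_{a,j}$ has a core disjoint from $V(Y_a)$;
\item each circulation $z$ on $D$ with $|z-K|\leqslant6$ is a sum of two circulations, supported on $Y_1$ and on $Y_2$. Here $z$ may depend on further labels.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{add}, first add small zones $Z_{2,j}$. By Lemma \ref{pruning} there is $\eta>0$ such that each of them has a core avoiding any given set of measure less than $\eta$. Then add zones $Z_{1,j}$ that are much smaller than $\eta$.

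Apply Lemma \ref{pruning}(1) to $D$ and the vertices of the zones $Z_{1,j}$, obtaining $W_1$ and $y$. Apply it again to $D$, with $U$ the union of $V(y)$ and the vertices of the zones $Z_{2,j}$, obtaining $W_2\subset W_1$. Both $D[W_1]$ and $D[W_2]$ are $h/8$-expanders, and we may assume that $\mu(W_2)>1/2$.

Let $D'$ be $D[W_1]$ with the arcs of $y$ reversed. Since $D-y$ is a circulation inside $W_1$, for $S\subset W_1$ we have $D'(S,W_1\sm S)=D(W_1\sm S,S)$. So $D'$ is an $h/8$-expander. Put $V_0=V(y)\cap W_1$, and choose $T\subset W_2$ of the same measure. By Observation \ref{completion}, $D'$ has flows $F^\pm$ of divergence $\pm(\chi_{V_0}-\chi_T)$. They are bounded in terms of $h$, and their norm is small with $\|y\|$. Split them into trails.

Let $Y_1$ be a completion of $D[W_1]$ inside $W_1$. For $Y_2$, add a completion of $D[W_2]$ inside $W_2$ to a completion, in $D$, of the set of arcs used by $y$, $F^+$ or $F^-$. Keep only the components that meet $W_2$. These contain the trails of $F^\pm$ with an end in $V_0$. They also contain $y$, because each component of $y$ meets $V_0$. If the zones $Z_{1,j}$ are small enough, then $\mu(V(Y_2)\sm W_2)<\eta$. This gives (1).

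For (2), let $b=\dv(z\chi_y)=\dv((z-K)\chi_y)$. Then $|b|\leqslant12\Delta$, and $b$ vanishes outside $V_0$. Where $b(x)<0$, add to $z\chi_y$ the trail of $F^+$ that starts at $x$, taken $|b(x)|$ times. Where $b(x)>0$, add the trail of $F^-$ that ends at $x$, taken $b(x)$ times. Reversed arcs count negatively. The remaining divergence lies in $T$, and we cancel it by a flow in $D[W_2]$. Call the result $R$.

The correction $R-z\chi_y$ is supported in $D[W_1]$. It is non-positive on $y$ and non-negative elsewhere, and it is bounded by some $C=C(\Delta,h)$. For $K=C+6$ we get $0\leqslant R\leqslant z$. Then $R$ is supported on $Y_2$, and $z-R$ is supported on $Y_1$.
\end{proof}

\subsection{An absorbing circulation}

Let $d$ be a power of $2$ that is at least $d_0$, $(K+6)\Delta$ and $10\Delta$. Let $J$ be as in Proposition \ref{cutting}, and put $m=11J$.

\begin{p}\label{absorber}
After adding labels, there is a circulation $s\leqslant m$ on $D$ with the following property. Let $z_1,\ldots,z_m$ be circulations on $D$ with $|z_j-K|\leqslant6$, depending only on labels independent of those used for $s$. Then $z_1+\ldots+z_m+s$ is a sum of $2mJ+2J^2$ partial permutations.
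\end{p}
\begin{proof}
Consider a forest with $2m$ roots $(a,j)$, in which every node has $J$ children. Take $Y_1,Y_2$ and the zones $Z_{a,j}$ from Lemma \ref{split}. For each root choose a system of bridges between $Y_a$ and the core of $Z_{a,j}$. By thinning, we make these $2m$ systems disjoint. They are not added to $U$.

Go through the other nodes $t$ one at a time, parents before children. By Lemma \ref{add}, add a zone $Z_t$, and a system of bridges between its core and the zone of the parent of $t$. Write $Y_t$ for the zone of the parent, and $Y_t=Y_a$ for a root $t=(a,j)$.

Now apply Proposition \ref{cutting}, each time with new labels. Apply it to $Y_1$ and to $Y_2$, with their $m$ systems of bridges, and to each zone, with the $J$ systems of its children. We get an open flow $g_t$ for each node, which we extend along the bridges. Split $g_t$ into $J$ flows of degree at most $1$, close them in the core of $Z_t$, and let $Q_t$ be the sum of the closing flows. Define the circulations
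\[s_t=g_t+Q_t+5J\cdot Z_t,\qquad s=\sum_ts_t.\]

An arc lies in at most one zone, one bridge of a root, and one bridge of another node. The flows $g_t$ contribute at most $2J$ through $Y_1$ and $Y_2$, at most $2J$ through bridges, and at most $J$ through a zone. The terms $Q_t+5J\cdot Z_t$ contribute at most $6J$. So $s\leqslant11J=m$.

Let $z_1,\ldots,z_m$ be given. By induction we define circulations $R_t$ of degree at most $d$, supported on $Y_t$. For the roots, write $z_j=R_{1,j}+R_{2,j}$ by Lemma \ref{split}. Suppose that $R_t$ is defined, and does not depend on the new labels used for $g_t$ or for its descendants. By Proposition \ref{cutting},
\[R_t+g_t=c_{t,1}+\ldots+c_{t,J},\]
with open flows of degree at most $1$. Let $P_{t,i}$ close $c_{t,i}$. The function $Q_t-\sum_iP_{t,i}$ lives in the core of $Z_t$, has divergence zero, and is at most $J$ in absolute value. Write it as $e_1+\ldots+e_J$ by Lemma \ref{division}. For the $i$-th child $t'$ of $t$ put $R_{t'}=5Z_t+e_i$. This is a circulation on $Z_t$ with values at most $10$. Its construction uses no labels of the flows $g$ below $t$, so the induction continues. We have
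\[R_t+s_t=\sum_{i=1}^J(c_{t,i}+P_{t,i})+\sum_{t'\text{ child of }t}R_{t'}.\]
On any given arc only finitely many of these identities have a non-zero term. Summing them over all nodes gives
\[z_1+\ldots+z_m+s=\sum_t\sum_{i=1}^J(c_{t,i}+P_{t,i}).\]

Each term on the right is a partial permutation, and the roots give $2mJ$ of them. For another node $t$, the terms live on $Z_t$, the zone of the parent, and the bridges of $t$. Sort these nodes into $2J$ classes, by the parity of their depth and their position among their siblings.

Two nodes of one class have different parents, and neither is the parent of the other. So the four zones involved are distinct. The bridges of each node meet only its own two zones. The later system of bridges can meet the earlier one only in the parent zone of the later node, so the two systems are disjoint. Hence, for each $i$, the sum of $c_{t,i}+P_{t,i}$ over one class is a partial permutation. This gives $2J^2$ more.
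\end{proof}

\begin{proof}[Proof of Proposition \ref{circ}]
Construct two circulations $s$ and $s'$ as in Proposition \ref{absorber}, from independent labels. By Lemma \ref{division}, $-s'=t_1+\ldots+t_m$ with $|t_j|\leqslant5$, where the $t_j$ use only the labels of $s'$. Taking $z_j=K+t_j$, we see that $mK\cdot D-s'+s$ is a sum of $2mJ+2J^2$ partial permutations. By symmetry, so is $mK\cdot D-s+s'$.

Adding the two proves the statement for $N=2mK$, with $q=4mJ+4J^2$. For $N+1$, replace $z_1$ by $z_1+1$ in the first half.
\end{proof}

\subsection{From partial permutations to automorphisms}

\begin{proof}[Proof of Theorem \ref{main}]
Spectral gap forces $n\geqslant2$. Consider the bipartite graph on $X\times\{1,2\}$ with $\Phi(x,y)$ edges between $(x,1)$ and $(y,2)$. With its edges taken in both directions it is an expander. By Lemma \ref{lift}, there is $h=h(n,\lambda)$ for which it is an $h$-expander on the Bernoulli extension as well.

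First direct the edges from the first copy to the second, and take $u=1$, with $b=1$ on the first copy and $b=-1$ on the second. The constant $1/n$ has divergence $b$, so (\ref{cut}) holds with $h/n$, as in the proof of Lemma \ref{division}. We get $\theta_0\in[E]$ with $\theta_0\leqslant\Phi$. This is the theorem of Lyons and Nazarov.

Let $\Psi$ be either $\Phi$ or $2\Phi-\theta_0$, let $n_\Psi$ be its multiplicity, and let $\theta\in[\wt E]$ satisfy $\theta\leqslant\Phi$. Form the digraph $D$ with $\Psi(x,\theta(y))$ arcs from $x$ to $y$, for $x\neq y$. It is Eulerian, of degree at most $2n$. Each edge leaving $(S\times\{1\})\cup(\theta(S)\times\{2\})$ gives an arc between $S$ and $S^c$, so $D$ is an $h$-expander.

Let $N$ and $q$ be given by Proposition \ref{circ}; they depend only on $n$ and $\lambda$. By adding empty partial permutations, we may assume that $q>2n(N+1)$ and that $N$ divides $q$. Extend each of the $q$ partial permutations by the identity, and compose it with $\theta$. Comparing row sums, we find that after adding labels
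\begin{equation}\label{trade}
N'\Psi+(q-N'n_\Psi)\,\theta\quad\text{is decomposable, for }N'=N\text{ and }N'=N+1.
\end{equation}

It remains to remove the multiple of $\theta$. Take $\Psi=2\Phi-\theta_0$ and $p=q-N(2n-1)$, a positive multiple of $N$. We show by induction on $j\geqslant1$ that
\[\Theta_j=p^j\theta_0+jNp^{j-1}\Psi\]
is decomposable. For $j=1$ this is (\ref{trade}). A decomposition of $\Theta_j$ has at least $p^j$ terms, and each satisfies $\theta\leqslant\Phi$. Multiply it by $p$, and for $p^j$ of its terms replace $p\theta$ by a decomposition of $p\theta+N\Psi$. The result is a decomposition of $p\Theta_j+p^jN\Psi=\Theta_{j+1}$. For $j=p/N$ we get
\[\Theta_j=p^j(\theta_0+\Psi)=2p^j\Phi.\]
So $k_1\Phi$ is decomposable, where $k_1=2p^{p/N}$.

Finally, $qk_1\Phi$ has a decomposition in which some $\theta$ occurs $q$ times. By (\ref{trade}) for $\Psi=\Phi$, both $(qk_1+N)\Phi$ and $(qk_1+N+1)\Phi$ are decomposable. Every large integer is a non-negative integer combination of these two consecutive coefficients.
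\end{proof}

The same follows for matrices with real entries.

\begin{cor}
Let $f:E\to[0,1]$ take finitely many values and have all row and column sums equal to $1$. If its Markov operator has spectral gap, then $f$ is a finite convex combination of elements of $[\wt E]$.
\end{cor}
\begin{proof}
Regard the non-zero values of $f$ as unknowns. The row and column conditions are finitely many linear equations with integer coefficients. So $f$ is a convex combination of finitely many rational solutions, as close to it as we wish. These still have spectral gap, and each is a scalar multiple of a DSE. Apply Theorem \ref{main} to each of them.
\end{proof}

\section{Symmetric doubly stochastic elements}

Suppose that $\Phi(x,y)=\Phi(y,x)$. Adding the decomposition of Theorem \ref{main} to its transpose gives the following exact counterpart of the approximate result in \cite[Section 4]{Pa-Ra}.

\begin{te}\label{symmetric}
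Let $\Phi$ be a symmetric DSE of multiplicity $n$ with spectral gap. For all large $k$ there are $\theta_1,\ldots,\theta_{kn}\in[\wt E]$ such that $2k\Phi=\sum_i(\theta_i+\theta_i^{-1})$.
\end{te}

\subsection{Applications to transitive graphs}

A \emph{Schreier decoration} of a regular multigraph is an orientation and colouring of its edges, with one incoming and one outgoing edge of each colour at every vertex.

\begin{cor}
Let $G$ be a connected, non-amenable, unimodular transitive graph of degree $n$. For all large $k$ there are $kn$ permutations of its vertices, obtained as $\mathrm{Aut}(G)$-factors of iid, such that each vertex is sent to each of its neighbours by exactly $k$ of them. In particular, $G$ with every edge repeated $2k$ times has a factor of iid Schreier decoration.
\end{cor}
\begin{proof}
Let $X$ be the space of rooted copies of $G$ with iid labels, two of them being adjacent if they differ by moving the root to a neighbour. This is a symmetric DSE of multiplicity $n$. It has spectral gap, by \cite{Ly-Na} for Cayley graphs and by \cite{BHT1} in general. Its Bernoulli extension is the same space with two labels at each vertex, so the automorphisms from Theorem \ref{main} are factors of iid.
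\end{proof}

\begin{ob}
Non-amenability cannot simply be dropped. A permutation of $\zz$ that moves every point to a neighbour is one of two shifts or one of two perfect matchings. No equivariant factor of iid can choose among these. So Theorem \ref{main} is also false without spectral gap.
\end{ob}

\section{Application to Hecke operators}

We use the setting of \cite[Section 6]{Pa-Ra}. A countable group $G$ acts freely on a $\sigma$-finite measure space, preserving the measure, and an almost normal subgroup $\Gamma$ has a fundamental domain $F$ of finite measure. Suppose that the double coset $\Gamma g\Gamma=\Gamma g^{-1}\Gamma$ consists of $n$ cosets. Then its Hecke operator $T$ on $L^2(F)$ is $nT_\Phi$, for a symmetric DSE $\Phi$ on $F$. Let $\rho$ be the norm of the same double coset acting on $\ell^2(\Gamma\backslash G)$.

In \cite{Pa-Ra}, the classical Hecke operators are compared, outside a set of small measure, with the radial element $\chi_1$ of a free group, the sum of the generators and their inverses. We obtain an identity with no exceptional set, for any pair $\Gamma\subset G$.

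\begin{cor}
Assume that $T$ has norm less than $n$ on $L^2_0(F)$. For all large $k$, the free group on $kn$ generators has a measure preserving action on $\wt F$ in which
\[\frac1{2k}\chi_1=T\oplus T'\quad\text{on}\quad L^2(F)\oplus L^2(F)^\perp,\]
and the operator norm of $T'$ is at most $\rho$. So $T$ and $\frac1{2k}\chi_1$ have the same spectrum outside $[-\rho,\rho]$.
\end{cor}
\begin{proof}
Let the generators act by the automorphisms of Theorem \ref{symmetric}. Then $\frac1{2k}\chi_1$ is the operator $nT_\Phi$ on $L^2(\wt F)$, which restricts to $T$ on $L^2(F)$. On the orthogonal complement use the decomposition from the proof of Lemma \ref{lift}. For each non-empty finite set $A$, the operator acts on the square summable function $x\mapsto f_A(x)$ by the matrix of $\Phi$ on one class. This is the matrix of $\Gamma g\Gamma$ on $\Gamma\backslash G$, whose norm is $\rho$.
\end{proof}

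For the operator $T_p$ on the modular surface the hypothesis holds, see \cite{COU}, and $\rho=2\sqrt p$. So the Ramanujan bound for $T_p$ is equivalent to the bound $4k\sqrt p$ for $\chi_1$ on $L^2_0(\wt F)$. This is a reformulation, and gives no new estimate on Hecke eigenvalues.

\end{document}
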